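\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathsf A}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Independence of solutions and Lascar rank for differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all differential algebraic relations among the solutions of a linear partial differential equation with a generic potential. Let $L_0$ be any linear operator which is not a polynomial in a single vector field, and let $V$ be differentially transcendental over its coefficients. Solutions of $(L_0+V)u=0$ which are linearly independent over the field of functions commuting with $L_0$ satisfy no relations beyond the equation itself. The same holds for an explicit Schr\"odinger operator built from polynomials and the gamma function. The group of solutions is therefore a pure vector space, its Galois group is the full linear group, and there is a Galois correspondence. This settles, for groups, the problem of bounding Lascar rank from below by differential type: whenever $1\le\alpha\le\tau<m$, the theory $DCF_{0,m}$ has an almost simple group of differential type $\tau$ and Lascar rank $\omega^\alpha$.
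\end{abstract}

\maketitle

A differential algebraic group has two natural measures of size. One is its Lascar rank, on which Berline and Lascar \cite{BL} based their theory of connectedness and indecomposability. The other is its differential type, the number of variables in the arbitrary functions on which its general element depends. Cassidy and Singer \cite{CS} used differential type to define strongly connected and almost simple groups, and Freitag \cite{F} proved an indecomposability theorem in those terms. In Sections 3 and 6 of \cite{F} he raises the problem of whether the two theories agree, and points out that this calls for a lower bound on Lascar rank in terms of differential type.

The expected bound for differential type $\tau$ was $\omega^\tau$. S\"uer \cite{Suer} showed that it cannot be multiplied by the typical differential dimension, but his examples have type $1$ and rank $\omega$. For nonlinear equations the bound has recently been refuted. Kowalski \cite{Kow} shows that the generic type of the inviscid Burgers equation has Lascar rank $1$, and reports strongly minimal examples found with Freitag and Le\'on S\'anchez. These results do not concern groups. Noncommutative almost simple groups are, up to a finite center, Chevalley groups over definable fields \cite{Min,FM}, and they do satisfy the bound. What remains is the commutative case, and with it a question about linear partial differential equations: which further equations can their solutions satisfy?

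We answer this question for every equation with a generic potential. Let $L_0$ be a linear differential operator over a differential field $k$, and assume only that $L_0$ is not a polynomial in one vector field. Let $K$ be the field of functions which commute with $L_0$. For the Laplace, wave and heat operators, $K$ is the field of constants. Let $V$ be differentially transcendental over $k$. Our main result, Theorem \ref{generic}, says:
\begin{quote}
\emph{If $u_1,\dots,u_n$ are solutions of $(L_0+V)(u)=0$ which are linearly independent over $K$, then every differential algebraic relation among them over $k\langle V\rangle\langle K\rangle$ follows from the equation.}
\end{quote}
The statement concerns all solutions, and nothing is assumed about the symbol of $L_0$. A full arbitrary function is not needed: Theorem \ref{explicit} gives the same conclusion, in any number $m\ge2$ of variables, for
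\begin{equation}\label{gamma}
\frac{\partial^2}{\partial x_1^2}+\dots+\frac{\partial^2}{\partial x_m^2}+\Gamma(x_1)+x_1x_2+x_1^2x_3+\dots+x_1^{m-1}x_m .
\end{equation}

It follows that the solution group carries no structure other than that of a vector space over $K$. Thus \eqref{gamma} defines an almost simple group of differential type $m-1$ whose Lascar rank is only $\omega$, and every intermediate exponent occurs as well (Corollary \ref{pairs}). Neither of the two notions of connectedness implies the other. We also obtain a Galois correspondence for these equations, and the algebraic independence of the eigenfunctions of a Schr\"odinger operator with generic potential.

The theorem extends to partial differential equations the classical fact that the general linear ordinary equation has Galois group $GL_n$ \cite{Magid}. It is also related to the simple nonholonomic modules of Stafford \cite{St} and of Bernstein and Lunts \cite{BeLu}. The difference is that our conclusions persist when the coefficients of a constraint are taken in an arbitrary differential field extension. Linearizing a hypothetical relation in order to exploit a transcendental coefficient is the strategy of DeVilbiss and Freitag \cite{DF} for nonlinear ordinary equations. Our Lie algebra $\h$ is the strong accessibility algebra of Sussmann and Jurdjevic \cite{SJ}, with the potential as the control. The passage from $\h$ to a Jordan algebra uses the identity behind the Tits--Kantor--Koecher construction \cite{Jac}.

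Section 1 fixes notation and puts operators in a normal form. Section 2 shows that the ideal of relations does not depend on the potential, and so is stabilized by a large Lie algebra. Section 3 proves the main theorem. Sections 4 and 5 apply it to almost simple groups and to Galois theory. Section 6 discusses the hypotheses and what is left open.

\section{Definitions and notation}

Fields have characteristic zero and carry commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, with $m\ge2$. We work in a large saturated model $\U$ of $DCF_{0,m}$ with field of constants $\C$, and $k$ is a small differential subfield. Definable means definable with parameters, unless a base is named.

We write $k[\Delta]$ for the ring of linear differential operators over $k$, and $k\Delta$ for the $k$-span of $\Delta$, whose elements are \emph{vector fields}. A function $f$ is also an operator of order zero, so $Pf$ is a product of operators, while $P(f)$ is the value of $P$ at $f$. The \emph{symbol} of $\sum a_\alpha\delta^\alpha$ is $\sum a_\alpha\zeta^\alpha$. If $P$ and $Q$ have symbols $p$ and $q$, then $PQ$ has symbol
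\begin{equation}\label{leibniz}
\sum_\alpha\frac1{\alpha!}\,\frac{\partial^\alpha p}{\partial\zeta^\alpha}\,\delta^\alpha(q).
\end{equation}

\begin{defn}
For $L\in\U[\Delta]$ put
\[
G_L=\{u\in\U: L(u)=0\},\qquad K_L=\{f\in\U: Lf=fL\}.
\]
We call $L$ \emph{ordinary} if it is a polynomial over $\U$ in a single vector field.
\end{defn}

The set $K_L$ is a definable field, and $G_L$ is a vector space over it. Adding a function to $L$ does not change $K_L$. Operators of order at most one are ordinary.

\begin{defn}
Let $F\subseteq\U$ be a differential field, $L_i\in F[\Delta]$ and $u_i\in G_{L_i}$. The tuple $(u_1,\dots,u_n)$ is \emph{free over $F$} if the differential polynomials over $F$ which vanish on it are exactly those in the differential ideal $[L_1(Y_1),\dots,L_n(Y_n)]$.
\end{defn}

Equivalently, the tuple is a generic point of $\prod G_{L_i}$ over $F$. Freeness passes to differential subfields containing the coefficients.

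We write $\tau$ for differential type, $RU$ for Lascar rank and $RM$ for Morley rank. A connected group is \emph{almost simple} if its proper definable normal subgroups have smaller differential type. A group is \emph{strongly connected} if its quotients by proper definable subgroups all have the same differential type as the group. Sections 4 and 5 use the following known facts.
\begin{enumerate}
\item[(F1)] The theory $DCF_{0,m}$ is $\omega$-stable and eliminates quantifiers and imaginaries, and the definable closure of a set is the differential field it generates \cite{McG}. By stability, if $X$ is definable over $F$, every definable subset of $X^n$ is definable over $F\cup X$.
\item[(F2)] A definable set of differential type at most $\tau$ has Morley rank less than $\omega^{\tau+1}$ \cite{McG}.
\item[(F3)] A definable subfield of $\U$ is the field of constants of $r$ linearly independent commuting vector fields, for some $r$. It has differential type $m-r$ and Lascar rank $\omega^{m-r}$ \cite{SuerThesis}.
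\item[(F4)] Definable subgroups of $\mathbb G_a$ correspond bijectively to left ideals of $\U[\Delta]$, by taking zero sets \cite{Cas}. If $L$ has order $d\geq1$, then $G_L$ has differential type $m-1$ and typical differential dimension $d$ \cite{Kol}.
\end{enumerate}

From now on $\partial=\delta_1$ and $\Delta'=\{\delta_2,\dots,\delta_m\}$. We call $x_2,\dots,x_m$ \emph{coordinates for $\Delta'$} if $(\delta_ix_j)_{i,j\ge2}$ is the identity matrix.

\begin{defn}
An operator over $k$ is \emph{prepared} if it has the form
\[
\partial^d+A_1\partial^{d-1}+\dots+A_d,\qquad d\ge2,\quad A_p\in k[\Delta'],
\]
where $A_1\in k$ and some $A_p$ has positive order.
\end{defn}

\begin{lem}\label{prepare}
Let $k$ be differentially closed and let $L\in k[\Delta]$ be non-ordinary. After replacing $\Delta$ by another commuting basis of $k\Delta$, and multiplying $L$ on the left by an element of $k^\times$, we may assume that $L$ is prepared and that $k$ contains coordinates for $\Delta'$.
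\end{lem}

\begin{proof}
Let $d\ge2$ be the order of $L$. After a linear change of $\Delta$ over $\mathbb Q$ and a division, $\delta_1^d$ has coefficient $1$. The operator in $k[\Delta']$ which multiplies $\delta_1^{d-1}$ is then $dX+c$, with $X\in k\Delta'$ and $c\in k$. Choose $x_1\in k$ with $\delta_1x_1=1$ and $\delta_jx_1=0$ for $j\ge2$. Choose solutions $x_2,\dots,x_m\in k$ of $(\delta_1+X)(x)=0$ with $\det(\delta_ix_j)_{i,j\ge2}\ne0$. They exist because that equation imposes no condition on the $\Delta'$-derivatives of $x$.

Take the basis of $k\Delta$ dual to $x_1,\dots,x_m$. Its members commute, since their brackets lie in $k\Delta$ and kill every $x_j$. The first is $\delta_1+X$, and the others lie in $k\Delta'$. In this basis the principal symbol of $L$ has no term of degree $d-1$ in $\zeta_1$, so $A_1\in k$. Some $A_p$ has positive order because $L$ is not ordinary.
\end{proof}

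Such a change of basis does not affect differential fields containing $k$, differential ideals over them, differential transcendence, or differential type.

For a $\Delta$-field $F$, let $\widetilde F$ be the field of elements of $\U$ which are $\Delta'$-algebraic over $F$. It is closed under $\partial$. Indeed, applying $\partial$ to a $\Delta'$-equation of least degree for $a$ gives a nontrivial linear $\Delta'$-equation for $\partial a$ over the $\Delta'$-field generated by $F$ and $a$.

\begin{lem}\label{tilde}
Let $L_1,\dots,L_n\in F[\Delta]$ be prepared, of degree $d$ in $\partial$, and let $u_i\in G_{L_i}$.
\begin{enumerate}
\item The tuple $u$ is free over $F$ if and only if the elements $\partial^lu_i$, $0\le l<d$, are $\Delta'$-algebraically independent over $F$. In that case $u$ is free over $\widetilde F$.
\item We have $K_{L_i}\subseteq\widetilde F$ and $\tau(K_{L_i})\le m-2$.
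\end{enumerate}
\end{lem}

\begin{proof}
Modulo the ideal generated by the equations, each differential polynomial is congruent to a unique $\Delta'$-polynomial in the $\partial^lY_i$ with $l<d$. Also, $\Delta'$-independence is preserved by $\Delta'$-algebraic extensions of the base. This gives (1).

Suppose $f$ commutes with $L_i$. The coefficient of $\partial^{d-1}$ in the commutator is $d\,\partial(f)$, so $\partial(f)=0$. Hence $f$ commutes with each $A_p$. Taking $A_p$ of positive order and using \eqref{leibniz}, we find a nonzero $X\in F\Delta'$, independent of $f$, with $X(f)=0$. This gives (2).
\end{proof}

\section{Fields of definition and stabilizing Lie algebras}\label{lie}

Throughout this section we fix the following data:
\begin{itemize}
\item a prepared operator $L_0=\partial^d+A_1\partial^{d-1}+\dots+A_d$ over $k$;
\item elements $w_1,\dots,w_n$ and $b_1,\dots,b_q$ of $k$, with $b_1=1$;
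\item elements $v_1,\dots,v_q$ of $\U$, killed by $\Delta'$, such that the derivatives $v_j^{(l)}=\partial^lv_j$ are algebraically independent over $k$.
\end{itemize}
Put
\[
F=k\langle v_1,\dots,v_q\rangle,\qquad L_i=L_0+w_i+\sum_jv_jb_j .
\]
The shifts $w_i$ allow us to compare different equations. For a single equation one takes them to be zero.

Let $F\{Z\}$ be the ring of $\Delta'$-polynomials in indeterminates $Z_{i,l}$, $1\le i\le n$, $0\le l<d$. We identify it with $F\{Y\}/[L_1(Y_1),\dots,L_n(Y_n)]$ by $Z_{i,l}=\partial^lY_i$, so that $\partial$ acts on it. Write $Z_i$ for the column $(Z_{i,0},\dots,Z_{i,d-1})$.

Let $\R=k[\Delta']^n$ be the product ring, with $k[\Delta']$ embedded diagonally. A matrix $h\in M_d(\R)$ is an $n$-tuple of matrices $h_i$ over $k[\Delta']$. Let $\xi_h$ be the $k$-linear derivation of $k\{Z\}$ which commutes with $\Delta'$ and sends $Z_i$ to $h_i(Z_i)$.

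Let $e$ be the matrix with $1$ in position $(d,1)$ and zeros elsewhere. Let $\A_i$ be the companion matrix of $L_0+w_i$: it has ones above the diagonal and last row $(-A_d-w_i,-A_{d-1},\dots,-A_1)$. Put $\A=(\A_i)_i$. Let $\partial_0$ be the derivation of $k\{Z\}$ which extends $\partial$ on $k$, commutes with $\Delta'$, and sends $Z_i$ to $\A_i(Z_i)$. Since $\Delta'$ kills the $v_j$,
\begin{equation}\label{split}
\partial f=\partial_0f-\sum_jv_j\,\xi_{b_je}f\qquad\text{for }f\in k\{Z\}.
\end{equation}

\begin{prop}\label{descent}
Let $I\subset F\{Z\}$ be a prime ideal closed under $\Delta$, and put $I_0=I\cap k\{Z\}$. Then $I=F\otimes_kI_0$, and $I_0$ is closed under $\partial_0$ and under each $\xi_{b_je}$.
\end{prop}

\begin{proof}
Let $F_s=k(v_j^{(l)}:l\le s)$, with $F_{-1}=k$, and let $I_s'=I\cap F_s\{Z\}$. Say that $I$ is defined over $F_s$ if $I=F\otimes_{F_s}I'_s$. By the Ritt--Raudenbush basis theorem, $I$ is the smallest radical $\Delta'$-ideal containing some finite set, and this set lies in $I'_s$ for large $s$. As $F/F_s$ is purely transcendental, $F\otimes_{F_s}I'_s$ is a prime $\Delta'$-ideal. So $I$ is defined over some $F_s$.

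Suppose that $I$ is defined over $F_s$ with $s\ge0$, and let $f\in I'_s$. Then
\[
\partial f=g+\sum_jv_j^{(s+1)}\frac{\partial f}{\partial v_j^{(s)}},\qquad g\in F_s\{Z\},
\]
where the partial derivatives act on coefficients. The elements $1$ and $v_j^{(s+1)}$ are linearly independent over $F_s$, so each $\partial f/\partial v_j^{(s)}$ belongs to $I'_s$.

The $F_s$-space $I'_s$ is spanned by its elements of minimal monomial support, and we may normalize each of these to have one coefficient equal to $1$. Applying $\partial/\partial v_j^{(s)}$ to such an element shrinks the support and hence gives zero. So its coefficients lie in $F_{s-1}$, and $I$ is defined over $F_{s-1}$. By descending induction $I$ is defined over $k$.

The last assertion follows from \eqref{split}, since $1,v_1,\dots,v_q$ are linearly independent over $k$.
\end{proof}

Write $\dot h$ for the result of applying $\partial$ to the coefficients of $h$. Evaluating on $Z$ gives
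\begin{equation}\label{brackets}
[\xi_h,\xi_g]=\xi_{[g,h]},\qquad[\partial_0,\xi_h]=\xi_{Dh},\quad\text{where } Dh=\dot h+h\A-\A h .
\end{equation}
Also $\xi_{ch}=c\,\xi_h$ when $c\in k$ is killed by $\Delta'$.

\begin{defn}
Let $\h$ be the smallest Lie subring of $M_d(\R)$ which contains $b_1e,\dots,b_qe$ and is closed under $D$ and under multiplication by the $\Delta'$-constants of $k$. Put
\[
\J=\{P\in\R:Pe\in\h\}.
\]
The \emph{corner} of a matrix is its entry in position $(1,d)$.
\end{defn}

By Proposition \ref{descent} and \eqref{brackets}, the ideal $I_0$ is closed under $\xi_h$ for every $h\in\h$. We will not need to compute $\h$. The next two lemmas contain all that we use about it.

\begin{lem}\label{jordan}
The set $\J$ is the set of corners of elements of $\h$. If $P,H,Q\in\J$, then $PHQ+QHP\in\J$.
\end{lem}

\begin{proof}
Let $h\in\h$ have corner $H$. Since $e^2=0$ and $ehe=He$, for $P,Q\in\J$ we have
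\[
[Pe,[Qe,h]]=-(PHQ+QHP)e .
\]
Thus $PHQ+QHP\in\J$. Taking $P=Q=1$ shows that $H\in\J$.

It remains to show that each $P\in\J$ is a corner. Give position $(p,p')$ the level $p'-p$. Let $N$ be the matrix with ones above the diagonal and zeros elsewhere. The map $D$ raises levels by at most one, and the part which raises them by one is $h\mapsto hN-Nh$. The matrix $Pe$ has level $1-d$, and the corner has level $d-1$. Hence $D^{2d-2}(Pe)$ has corner $(-1)^{d-1}\binom{2d-2}{d-1}P$.
\end{proof}

Since $1\in\J$, it follows that $\J$ is closed under powers and under products of commuting elements.

\begin{lem}\label{positive}
There is $H=(H_i)_i\in\J$ whose components all have the same positive order and the same principal symbol.
\end{lem}

\begin{proof}
Put $\rho=\max_p(\ord A_p)/p>0$. Say that a matrix $h$ over $k[\Delta']$ has weight at most $c$ if its $(p,p')$ entry has order at most $c+\rho(p-p')$ for all $p,p'$. Let $\sigma_c(h)$ be the matrix formed by the homogeneous parts of the symbols of exactly these degrees. Weights add under multiplication, and $\sigma_{c+c'}(hg)=\sigma_c(h)\sigma_{c'}(g)$.

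The matrix $\A_i$ has weight at most $\rho$. The matrix $\mathsf a=\sigma_\rho(\A_i)$ does not depend on $i$. It is the companion matrix of
\[
\chi(T)=T^d+a_1T^{d-1}+\dots+a_d,
\]
where $a_p$ is the part of degree $\rho p$ of the symbol of $A_p$. Here $a_1=0$ and some $a_p\ne0$. So $\chi$ has at least two distinct roots in an algebraic closure of $k(\zeta_2,\dots,\zeta_m)$.

The matrix $e$ has weight $\rho(1-d)$, and $h\mapsto\dot h$ does not raise weights. Hence each component of $D^je$ has weight at most $\rho(j+1-d)$, and its symbol in that weight is the coefficient of $t^j/j!$ in $\exp(-t\mathsf a)\,e\,\exp(t\mathsf a)$. Therefore each component of the corner of $D^je$ has order at most $\rho(j+2-2d)$, and its symbol in that degree is the coefficient of $t^j/j!$ in
\[
\epsilon(-t)\epsilon(t),\qquad\text{where $\epsilon(t)$ is the corner of }\exp(t\mathsf a).
\]

The series $\epsilon$ satisfies $\chi(d/dt)\epsilon=0$, and its first $d$ derivatives at $0$ are $0,\dots,0,1$. So it satisfies no equation with constant coefficients of lower order. Thus $\epsilon=\sum_\mu p_\mu(t)e^{\mu t}$, with a nonzero polynomial $p_\mu$ for every root $\mu$ of $\chi$. Order the additive group generated by the roots. In $\epsilon(-t)\epsilon(t)$ the exponent $\mu_{\max}-\mu_{\min}\ne0$ occurs just once, so this product is not a polynomial. Choose $j>2d-2$ for which the coefficient of $t^j$ is nonzero, and let $H$ be the corner of $D^je$. It lies in $\J$ by Lemma \ref{jordan}.
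\end{proof}

\section{Independence}

We keep the notation of Section \ref{lie}. The following proposition is a density theorem for $\J$. It turns a relation given by differential operators into a linear dependence.

\begin{prop}\label{density}
Suppose that $\J$ contains coordinates $x_2,\dots,x_m\in k$ for $\Delta'$. Let $u_1,\dots,u_n\in\U$. Let $R_1,\dots,R_n\in\U[\Delta']$, not all zero, satisfy
\begin{equation}\label{rel}
\sum_i(R_iP_i)(u_i)=0\qquad\text{for all }P\in\J .
\end{equation}
Then $\sum f_iu_i=0$ for some $f_i\in\widetilde k$, not all zero.
\end{prop}

\begin{proof}
Take $H$ as in Lemma \ref{positive}, of order $\ell>0$. Write the symbol of $H_i$ as $\eta+\eta_i+\cdots$, with $\eta$ homogeneous of degree $\ell$ and $\eta_i$ of degree $\ell-1$.

Fix $P\in\J$, let $p$ bound the orders of its components, and choose $N$ with $N\ell-1>p$. Put $g_i=P_i(u_i)$ and $g_i^*=H_i^N(u_i)$. By Lemma \ref{jordan}, $\J$ contains $\mathbb Q[x_2,\dots,x_m]$, and contains $H^NbP+PbH^N$ for every $b$ in this ring. So by \eqref{rel} the operator
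\[
\sum_iR_iH_i^Ng_i+\sum_iR_iP_ig_i^*\ \in\U[\Delta']
\]
kills every polynomial $b$ in the coordinates. It is therefore zero. With $s=\max\ord R_i$, we conclude that
\begin{equation}\label{drop}
\ord\Big(\sum_iR_iH_i^Ng_i\Big)\le s+p .
\end{equation}

Let $\rho_i$ be the part of degree $s$ of the symbol of $R_i$. The terms of degree $s+N\ell$ in \eqref{drop} give $\eta^N\sum\rho_ig_i=0$. Hence $\sum\rho_iP_i(u_i)=0$ for all $P\in\J$. Taking the coefficient of a suitable monomial in $\zeta$, we see that the $\U$-space
\[
\Lambda=\Big\{r\in\U^n:\sum_ir_iP_i(u_i)=0\text{ for all }P\in\J\Big\}
\]
is nonzero.

Now let $r\in\Lambda$ be nonzero, and apply \eqref{drop} with $R_i=r_i$ and $s=0$. The symbol of $H_i^N$ is
\[
\eta^N+(N\eta^{N-1}\eta_i+\kappa)+\text{terms of degree less than }N\ell-1,
\]
where $\kappa$ has degree $N\ell-1$ and does not depend on $i$. Using \eqref{leibniz} and $\sum r_ig_i=0$, the terms of degree $N\ell-1$ in \eqref{drop} give
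\[
N\eta^{N-1}\sum_ir_i\Big(\sum_{\nu\ge2}\frac{\partial\eta}{\partial\zeta_\nu}\,\delta_\nu(g_i)+\eta_ig_i\Big)=0 .
\]
Cancel $N\eta^{N-1}$ and take the coefficient of a monomial which occurs in some $\partial\eta/\partial\zeta_\nu$. We get a nonzero $X\in k\Delta'$ and elements $c_i\in k$, all independent of $r$ and $P$, such that $\sum r_i(X(g_i)+c_ig_i)=0$. Subtracting this from $X(\sum r_ig_i)=0$ shows that $(X(r_i)-c_ir_i)_i\in\Lambda$.

Finally, choose a nonzero $f\in\Lambda$ of minimal support, with $f_j=1$ for some $j$. The vector $(X(f_i)-c_if_i+c_jf_i)_i$ lies in $\Lambda$ and has smaller support, so it vanishes. Hence every $f_i$ is $\Delta'$-algebraic over $k$. Since $1\in\J$, we have $\sum f_iu_i=0$.
\end{proof}

\begin{thm}\label{main}
In the setting of Section \ref{lie}, suppose that $\J$ contains coordinates for $\Delta'$ lying in $k$. Let $u_i\in G_{L_i}$. Then either $(u_1,\dots,u_n)$ is free over $\widetilde F$, or there are an index $j$ and elements $f_i\in\U$ such that
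\begin{equation}\label{alt}
u_j=\sum_{i\ne j}f_iu_i\qquad\text{and}\qquad L_jf_i=f_iL_i\quad\text{for all }i\ne j .
\end{equation}
\end{thm}

\begin{proof}
Suppose that $u$ is not free over $\widetilde F$. The hypothesis on $\J$ passes to subtuples by projection, so we may assume that every proper subtuple is free over $\widetilde F$. Let $I$ be the kernel of the map $F\{Z\}\to\U$ given by $Z_{i,l}\mapsto\partial^lu_i$. By Lemma \ref{tilde}, $I\ne0$. By Proposition \ref{descent}, $I_0\ne0$.

For a monomial $\theta$ in $\Delta'$, let $\partial_{i,l,\theta}$ be the partial derivative with respect to $\theta Z_{i,l}$. We claim that $I_0$ is not closed under all of the $\partial_{i,d-1,\theta}$. For $l<d-1$, the commutator $[\partial_{i,l+1,\theta},\partial_0]$ is $\partial_{i,l,\theta}$ plus a locally finite $k$-linear combination of the $\partial_{i,d-1,\theta'}$. So if the claim failed, descending induction on $l$ would show that $I_0$ is closed under all partial derivatives. It would then contain $1$, which is absurd.

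Hence there is $f\in I_0$ for which the operators
\[
R_i=\sum_\theta(\partial_{i,d-1,\theta}f)(u)\,\theta\ \in\U[\Delta']
\]
are not all zero. For $P\in\J$ we have $\xi_{Pe}f\in I_0$, and evaluating at $u$ gives \eqref{rel}. By Proposition \ref{density}, there is $j$ such that $u_j=\sum_{i\ne j}f_iu_i$ with $f_i\in\widetilde k$.

Put $T_i=L_jf_i-f_iL_i$. These operators have coefficients in $\widetilde F$ and degree less than $d$ in $\partial$, and
\[
\sum_{i\ne j}T_i(u_i)=L_j(u_j)=0 .
\]
Since $(u_i)_{i\ne j}$ is free over $\widetilde F$, every $T_i$ is zero.
\end{proof}

We can now treat an arbitrary operator.

\begin{thm}\label{generic}
Let $L_0\in k[\Delta]$ be non-ordinary, let $K=K_{L_0}$, and let $V$ be differentially transcendental over $k$. Let $w_i\in k$, $L_i=L_0+V+w_i$ and $u_i\in G_{L_i}$. Then either $(u_1,\dots,u_n)$ is free over $k\langle V\rangle\langle K\rangle$, or a relation \eqref{alt} holds.

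In particular, solutions of $(L_0+V)(u)=0$ are free over $k\langle V\rangle\langle K\rangle$ if and only if they are linearly independent over $K$.
\end{thm}

\begin{proof}
A differential closure of $k$ is differentially algebraic over $k$, so we may assume that $k$ is differentially closed. Multiplying all the $L_i$ on the left by an element of $k^\times$ changes neither the hypotheses nor the conclusion. By Lemma \ref{prepare}, we may therefore assume that $L_0$ is prepared and that $k$ contains coordinates $x_2,\dots,x_m$ for $\Delta'$.

Choose $v_1,\dots,v_m\in\U$, killed by $\Delta'$, whose $\partial$-derivatives are algebraically independent over $k$. Put
\[
V_0=V-v_1-v_2x_2-\dots-v_mx_m .
\]
The $v_j$ are $\Delta$-algebraic over $k$. So $V$, and hence $V_0$, is $\Delta$-transcendental over $k\langle v\rangle$. It follows that the $v_j^{(l)}$ remain algebraically independent over $k\langle V_0\rangle$.

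Apply Theorem \ref{main} over $k\langle V_0\rangle$ to the operator $L_0+V_0$, with $(b_1,\dots,b_m)=(1,x_2,\dots,x_m)$. Here $\J$ contains the coordinates by definition. The field $\widetilde F$ contains $k\langle V\rangle$, and it contains $K$ by Lemma \ref{tilde}. This proves the first assertion.

When all $w_i$ vanish, the condition on $f_i$ in \eqref{alt} says that $f_i\in K$. Conversely, a linear dependence over $K$ clearly prevents freeness.
\end{proof}

For the explicit version, embed the field of meromorphic functions on $\mathbb C^m$ in $\U$, with $\delta_j=\partial/\partial x_j$. Use $k=\mathbb C(x_1,\dots,x_m)$ and put $F=k\langle\Gamma(x_1)\rangle$.

\begin{thm}\label{explicit}
Let $L$ be the operator \eqref{gamma}. Then $K_L=\C$. If $u_1,\dots,u_n\in\U$ are linearly independent over $\C$ and $(L+\lambda_i)(u_i)=0$ with $\lambda_i\in\C$, then $(u_1,\dots,u_n)$ is free over $F(\C)$.
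\end{thm}

\begin{proof}
The relation $(L+\lambda)f=f(L+\lambda')$ with $f\ne0$ forces $f\in\C$, by its terms of order one, and then $\lambda=\lambda'$. So $K_L=\C$, and \eqref{alt} cannot hold. It is enough to verify the hypothesis of Theorem \ref{main}.

Adjoin the $\lambda_i$ to $k$. Take $q=1$, $v_1=\Gamma(x_1)$, $w_i=\lambda_i$, and
\[
L_0=\partial^2+A_2,\qquad A_2=\delta_2^2+\dots+\delta_m^2+W,\qquad W=\sum_{j=2}^mx_1^{j-1}x_j .
\]
By H\"older's theorem \cite{Ho}, the derivatives of $\Gamma(x_1)$ are algebraically independent over $\mathbb C(x_1)$. They remain so over $k$, which is obtained by adjoining $\partial$-constants.

Let $A=(A_2+\lambda_i)_i\in\R$. Direct calculation gives, for $P\in\R$,
\[
D(Pe)=\begin{pmatrix}-P&0\\ \dot P&P\end{pmatrix},\qquad
D^2(Pe)=\begin{pmatrix}-2\dot P&-2P\\ \ddot P-PA-AP&2\dot P\end{pmatrix}.
\]
The corner of $D^3(Pe)$ is $-6\dot P$, and the corner of $D^4e$ is $8A$. By Lemma \ref{jordan}, $\J$ contains $A$ and is closed under $P\mapsto\dot P$. So it contains $\partial^lW$ for all $l\ge1$. Now $\partial^{j-1}W$ is $(j-1)!\,x_j$ plus a $\mathbb Q[x_1]$-linear combination of $x_{j+1},\dots,x_m$. Since $\J$ is a $\mathbb Q[x_1]$-module, it contains $x_m,x_{m-1},\dots,x_2$ in turn.
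\end{proof}

Here is an analytic form of Theorem \ref{generic}. Privat and Sigalotti \cite{PS} proved that the squares of the Dirichlet eigenfunctions of a generic domain are linearly independent. With a generic potential we get algebraic independence.

\begin{corr}
Let $g$ be an analytic Riemannian metric on a connected open subset of $\mathbb R^m$, $m\ge2$, with Laplacian $\nabla_g^2$. Let $k$ be the differential field generated over $\mathbb C(x)$ by the coefficients of $g$, and let $V$ be analytic and differentially transcendental over $k$. If $u_1,\dots,u_n$ are linearly independent eigenfunctions of $-\nabla_g^2+V$, then the derivatives $\delta^\alpha u_i$ with $\alpha_1\le1$ are algebraically independent over $k\langle V\rangle$.
\end{corr}

\begin{proof}
The eigenfunctions are analytic, so they lie in a differential field. As in the last proof, \eqref{alt} would be a linear dependence over the constants, and hence would give one over $\mathbb C$. So the tuple is free. The coefficient of $\delta_1^2$ in $\nabla_g^2$ is nonzero, so the listed derivatives of a free tuple are algebraically independent.
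\end{proof}

\section{Almost simple groups of small Lascar rank}\label{groups}

In this section and the next, either $L=L_0+V$ is as in Theorem \ref{generic} and $F=k\langle V\rangle$, or $L$ and $F$ are as in Theorem \ref{explicit}. Put $G=G_L$ and $K=K_L$. Subspaces, bases and linear independence refer to $K$. By Lemmas \ref{prepare} and \ref{tilde}, $\tau(K)\le m-2$. Since $\tau(G)=m-1$, the space $G$ is infinite dimensional.

\begin{thm}\label{pure}
\begin{enumerate}
\item Every $F$-definable subset of $G^n\times K^l$ is definable from the vector space structure of $G$ and the structure induced on $K$.
\item If $X\subseteq G$ is definable, then $X$ or $G\setminus X$ lies in a finite dimensional subspace.
\item The group $G$ is almost simple, and $RU(G)=RM(G)=\omega^{\tau(K)+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(u,c)\in G^n\times K^l$. Choose a maximal linearly independent subtuple $u'$ of $u$, and let $c'$ list the coordinates of the other entries of $u$ with respect to $u'$. The tuple $u'$ is free over $F\langle c,c'\rangle$. By quantifier elimination, the type of $(u,c)$ over $F$ is therefore determined by the position of $u'$ in $u$ and the type of $(c,c')$ over $F$. These data are visible in the stated reduct, and compactness gives (1).

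(2) By (F1), $X$ is definable over $F\cup W$ for some finite dimensional subspace $W$. Any $u\in G\setminus W$, together with a basis of $W$, is free over $F\langle K\rangle$. So all elements of $G\setminus W$ have the same type over $F\cup W$.

(3) The complement of a finite dimensional subspace generates $G$. By (2), every proper definable subgroup lies in a finite dimensional subspace, and so has type at most $\tau(K)<\tau(G)$. Thus $G$ is almost simple.

Put $\beta=\tau(K)$. The group $G$ contains a definable copy of $K^n$ for every $n$. By (F3), $RU(G)\ge\omega^\beta\cdot n$ for all $n$, so $RU(G)\ge\omega^{\beta+1}$. By (2) and (F2), of any two disjoint definable subsets of $G$, one has Morley rank less than $\omega^{\beta+1}$. So $RM(G)\le\omega^{\beta+1}$. Since $RU\le RM$, both ranks equal $\omega^{\beta+1}$.
\end{proof}

When $K=\C$, the group $G$ is a pure infinite dimensional vector space over an algebraically closed field, whatever the values of $m$ and $\ord L$. So differential type cannot be recovered from the structure induced on a group. In that case (F4) also shows that every left ideal of $\U[\Delta]$ which strictly contains $\U[\Delta]L$ has finite codimension.

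A definable subgroup of $\mathbb G_a$ of differential type $\tau\geq1$ is an infinite dimensional vector space over $\C$. Together with (F2), this puts its Lascar rank in the interval $[\omega,\omega^{\tau+1})$. For $\tau<m$, every leading exponent allowed by these bounds occurs.

\begin{corr}\label{pairs}
Let $1\le\alpha\le\tau<m$ and $d\ge2$. In $DCF_{0,m}$ there is an almost simple subgroup of $\mathbb G_a$ with differential type $\tau$, typical differential dimension $d$, and Lascar and Morley rank $\omega^\alpha$.
\end{corr}

\begin{proof}
First suppose that $\tau=m-1$. Put $r=m-\alpha+1$, so that $2\le r\le m$, and take
\[
L=\delta_1^d+\dots+\delta_r^d+V
\]
with $V$ differentially transcendental over $\mathbb Q$. The principal symbol is not a power of a linear form, so $L$ is not ordinary. The terms of order $d-1$ in $[L,f]$ show that $K$ is the field of constants of $\delta_1,\dots,\delta_r$. Thus $\tau(K)=\alpha-1$, and Theorem \ref{pure} applies.

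In general, let $\U'$ be the field of constants of $\delta_{\tau+2},\dots,\delta_m$. It is a saturated model of $DCF_{0,\tau+1}$. Its definable sets are the same in both theories, as one sees by expanding the coefficients of a differential polynomial in a basis of $\U$ over $\U'$. Their Kolchin polynomials also agree. So we may carry out the construction inside $\U'$.
\end{proof}

\begin{exam}
Let $m=4$. Choose almost simple groups $G_1$ of type $3$ and rank $\omega$, and $G_2$ of type $2$ and rank $\omega^2$. The strongly connected component of $G_1\times G_2$ is the least definable subgroup with quotient of smaller type, namely $G_1$. The Berline--Lascar component is the least definable subgroup with quotient of rank less than $\omega^2$, namely $G_2$. So the two components can be complementary.

Now let $G_3$ have type $3$ and rank $\omega^3$, and let $G_4$ have type $1$ and rank $\omega$, both almost simple. Then $G_1\times G_3$ is strongly connected, but is not connected in the sense of Berline and Lascar. For $G_1\times G_4$ the reverse holds.
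\end{exam}

The shifts in Theorem \ref{generic} show that these groups fall into many isogeny classes.

\begin{prop}
Let $L=L_0+V$ be as in Theorem \ref{generic}, and let $L'=L+w$ with $w\in k$. Suppose there is no nonzero $f$ with $L'f=fL$. Then the only definable subgroup of $G_L\times G_{L'}$ which projects onto both factors is the whole product. In particular, $G_L$ and $G_{L'}$ are not isogenous.
\end{prop}

\begin{proof}
By (F1), such a subgroup $H$ is defined over $F\cup W\cup W'$, for finite dimensional subspaces $W\subset G_L$ and $W'\subset G_{L'}$. No group is the union of two proper subgroups, so there is $(u,u')\in H$ with $u\notin W$ and $u'\notin W'$. Consider the tuple formed by $u$, $u'$ and bases of $W$ and $W'$. In a relation \eqref{alt}, the coefficients linking different equations would vanish, and the others would lie in $K$. So there is no such relation, and the tuple is free. Thus the closed subgroup $H$ contains a generic point of the product over its own parameters.

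An isogeny would give such a subgroup with typical differential dimension $\ord L$, whereas the product has typical differential dimension $2\ord L$.
\end{proof}

If $L_0$ is the Laplacian, the hypothesis holds for every $w\ne0$. The groups $G_{L+w}$, $w\in k$, are then pairwise non-isogenous.

\section{A Galois correspondence}

Let $B=F\langle K\rangle$ and $E=B\langle G\rangle$. For a finite dimensional subspace $W\subset G$, put $E_W=B\langle W\rangle$. Let $GL(G)$ be the group of all $K$-linear automorphisms of $G$.

\begin{thm}
Restriction to $G$ is an isomorphism from the group of differential automorphisms of $E$ over $B$ onto $GL(G)$. The assignment
\[
(W,S)\longmapsto (E_W)^S
\]
is a bijection from the pairs consisting of a finite dimensional subspace $W$ and a definable subgroup $S\le GL(W)$ onto the intermediate differential fields which are finitely generated over $B$.
\end{thm}

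When $K=\C$, the groups $S$ are exactly the algebraic subgroups of $GL(W)$.

\begin{proof}
For any basis $(u_\iota)$ of $G$, the field $E$ is the fraction field of $B\{Y_\iota\}/[L(Y_\iota)]$. So every change of basis extends uniquely to an automorphism of $E$ over $B$. This proves the first assertion.

The same description, with a basis adapted to $W$ and $W'$, gives $E_W\cap E_{W'}=E_{W\cap W'}$. So each finite tuple $a$ from $E$ lies in a least field $E_W$. The stabilizer of $a$ in $GL(G)$ preserves this $W$. It therefore has the form
\[
\widehat S=\{g\in GL(G):gW=W,\ g|_W\in S\}
\]
for some $S\le GL(W)$. Fix a basis $u$ of $W$ and write $a=\phi(u)$, where $\phi$ is differential rational over $B$. Then $S=\{g\in GL(W):\phi(gu)=a\}$ is definable.

The group $GL(G)$ is transitive on linearly independent tuples of a given length. So the linearly independent tuples $u'$ with $\phi(u')=a$ form exactly the orbit $Su$. If $\psi(u)\in E_W$ is fixed by $S$, then $\psi$ is constant on this $B\langle a\rangle$-definable set, and so $\psi(u)\in B\langle a\rangle$ by (F1). Thus $(E_W)^S=B\langle a\rangle$.

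Conversely, given $(W,S)$, let $a$ be a canonical parameter for the definable set $Su$. It lies in $E_W$. Elements of $GL(G)$ act on $E$ as elementary maps, so the stabilizer of $a$ is $\widehat S$. Finally, $\widehat S$ determines $(W,S)$, because $W$ is its largest finite dimensional invariant subspace. Hence $(E_W)^S=B\langle a\rangle$ is finitely generated, and distinct pairs give distinct fields.
\end{proof}

\section{The hypotheses and some open problems}

Ordinary operators must be excluded from Theorem \ref{generic}. For $L=\delta_1^2+V$, the Wronskian of two solutions lies in $K_L$, so no pair of solutions is free over $F\langle K_L\rangle$. Some hypothesis on the potential is also needed. If the polynomial terms are removed from \eqref{gamma}, then $\delta_2u$ is a solution whenever $u$ is.

The transcendence of the potential was used only in Proposition \ref{descent}. We do not know whether it can be avoided.

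\begin{ques}
For $m\ge3$, is there an operator $L$ with coefficients in $\mathbb C(x_1,\dots,x_m)$ such that $G_L$ has Lascar rank $\omega$?
\end{ques}

The construction of $\h$ and $\J$ makes sense when the potential has symmetries. In that case $\J$ need not contain coordinates, and the symmetries give relations among the solutions. It would be of interest to know whether they account for all relations among generic solutions. This would be a further step toward the classification of commutative almost simple groups proposed in \cite{CS}, which remains open.

\end{document}
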